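\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=black,citecolor=black,urlcolor=black}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\RO}{\mathrm{O}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\wh}{\widehat}
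\newcommand{\lam}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Nilpotent orbital integrals over $\BR$]
{Nilpotent orbital integrals over $\BR$: stability and endoscopic transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For real symplectic, special orthogonal and unitary groups, we find all stable
combinations of nilpotent orbital integrals and compute their endoscopic
transfers. This is the real counterpart of Waldspurger's solution of the
conjectures of Assem. We also determine the span of the transfers.
\end{abstract}

\maketitle

\tableofcontents

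\section{Introduction}\label{sec:intro}

This paper concerns the endoscopy of \emph{nilpotent orbital integrals}. Let $G$
be a connected reductive group over a local field $F$ of characteristic zero,
with Lie algebra $\Fg$. Every nilpotent $G(F)$-orbit $\CO\subset\Fg(F)$ carries
an invariant measure $\mu_\CO$. Put
\[
\CN(\Fg)=\bigoplus_\CO\BC\,\mu_\CO,
\]
and let $\CN^\st(\Fg)$ be the subspace of stable distributions. The leading term
of a character near the identity is the Fourier transform of an element of
$\CN(\Fg)$ (see \cite{BV80} for $F=\BR$). To extract leading terms from an
endoscopic character identity, one has to solve the following problem.

\begin{prob}[\cite{As98,Wa01}]\label{prob:main}
\leavevmode
\begin{enumerate}
\item For $G$ quasi-split, find a basis of $\CN^\st(\Fg)$.
\item For an endoscopic group $H$ of $G$, compute the transfer to $\Fg(F)$ of
every element of $\CN^\st(\Fh)$.
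\end{enumerate}
\end{prob}

For $p$-adic $F$, conjectural answers were proposed by Assem \cite{As98}. Only
special orbits should contribute to $\CN^\st(\Fg)$. The rational orbits in a
special orbit should fall into packets, governed by Lusztig's quotient of the
component group, and each packet should carry one stable distribution.
Waldspurger \cite{Wa01} solved both parts of Problem \ref{prob:main} for
unramified classical groups in large residual characteristic. A recent
application of his results to wavefront sets is \cite{AC26}.

For $F=\BR$, Rossmann \cite{Ro90} expressed the number of real orbits in a
complex nilpotent orbit as the multiplicity of a Springer representation.
Kottwitz proved a stable analogue of this formula \cite{Ko00b} and computed the
multiplicities in it \cite{Ko00a}; see also \cite{Ad21}. These results give the
dimension of $\CN^\st(\Fg)$. Chen and Luo \cite{CL25} showed that transfer
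commutes with the Fourier transform on real Lie algebras, and proposed to study
stable nilpotent distributions over $\BR$ on the model of \cite{Wa01}. To our
knowledge, neither an explicit basis nor a transfer formula has been established
for the real classical groups. We obtain both.

\begin{thm}\label{thm:intro}
Let $G$ be $\Sp_{2n}$, $\SO(p,q)$ or $\RU(p,q)$ over $\BR$.
\begin{enumerate}
\item If $G$ is quasi-split, then $\CN^\st(\Fg)$ has a basis indexed by the
packets of special nilpotent orbits. The element attached to a packet is the sum
of the Liouville measures of its members, with explicit signs in the unitary case.
\item For every elliptic endoscopic group $H$ of $G$, the transfer of each basis
element of $\CN^\st(\Fh)$ is an explicit element of $\CN(\Fg)$.
\item The transfers span the space of those $\sum c(\CO)\mu_\CO$ in which
$c(\CO)$ depends only on the complex orbit of $\CO$ and on the signatures of its
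signed partition modulo $8$ (modulo $4$ in the unitary case).
\end{enumerate}
\end{thm}

The precise statements are Theorems \ref{thm:stable}, \ref{thm:transfer} and
\ref{thm:image}. Part (3) says that the transfers detect the discriminants and
Hasse invariants of the forms attached to a nilpotent orbit, and nothing else.
Over a $p$-adic field these invariants determine the forms, but over $\BR$ they
do not. For instance, in $\mathfrak{sp}_8(\BR)$ the difference of the measures on
the two definite orbits of type $(2,2,2,2)$ is not in the span.

The proof consists of a computation in some basic cases and a parabolic reduction
to them. Let $Z$ be a semisimple element whose centralizers in $G$ and $H$ have
the same roots. Harish-Chandra's limit formula gives an endoscopic identity for
the orbital integrals in the stable class of $Z$, weighted by Kottwitz signs. We
replace $Z$ by $sZ$ and let $s\to0^+$. The result is an identity between
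nilpotent measures, whose coefficients are signed counts of real points in
Slodowy slices. We find these points, on all pure inner forms at once, by means of
Hermitian matrix polynomials of size at most two.

Such limits reach only Richardson orbits. For the other orbits we pass to a
\emph{larger} group, where the induced orbit is one of the basic cases. (Enlarging
an orbit by induction is a familiar device in the study of unipotent
representations; see \cite{Ba89}.) To return to $G$, we prove that the induction
is injective and detects stability. On the Fourier transform side it is
multiplication by a nonzero element of an integral domain. The main theorem of
\cite{CL25} is used at this step. Kottwitz's dimension formula is used only to
see that our stable distributions exhaust $\CN^\st(\Fg)$.

The packets, and the partition that supports a transfer, are the real
counterparts of those in \cite{As98,Wa01}. As in \cite{Ko00b}, we consider the
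measures on nilpotent orbits and not their transverse derivatives. We do not
treat the exceptional groups or the quaternionic forms $\Sp(p,q)$ and $\SO^*(2n)$.

\subsubsection{Organization}

Section \ref{sec:statements} sets up the notation and states the theorems. The
next two sections supply the ingredients of the proof.
\begin{itemize}
\item Section \ref{sec:limits} treats limits of semisimple orbital integrals. Its
main result, Proposition \ref{pro:slice}, describes the real points of the
relevant semisimple classes in a Slodowy slice.
\item Section \ref{sec:induction} treats parabolic induction. It contains the
injectivity statement (Lemma \ref{lem:injective}) and a formula for induced
nilpotent measures (Lemma \ref{lem:induced}).
\end{itemize}
Section \ref{sec:reduction} settles the basic cases and deduces Parts (1) and (2)
of Theorem \ref{thm:intro}. Part (3) is proved in Section \ref{sec:image}.

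\section{Nilpotent orbits and endoscopy}\label{sec:statements}

In this section we fix our conventions and formulate the results.

\subsection{Classical groups}\label{subsec:groups}

For a form with $p$ positive and $q$ negative squares, we call $\sig=p-q$ its
signature. Let $V$ be a non-degenerate space of one of the following kinds:
\begin{enumerate}
\item[(A)] a complex Hermitian space;
\item[(B)] a real quadratic space of odd dimension, scaled so that
$\sig V\equiv1\pmod 4$;
\item[(C)] a real symplectic space;
\item[(D)] a real quadratic space of even dimension.
\end{enumerate}
Let $\tG$ be the isometry group of $V$, let $G=G(V)$ be its identity component as
an algebraic group, and let $\Fg=\Fg(V)$ be the Lie algebra. We call $V$
quasi-split if $G$ is. The Kottwitz sign $e(G)$ of \cite{Ko83} equals $1$ in cases
(C) and (D), and $(-1)^{(\sig V-1)/4}$ in case (B) \cite[\S3.2]{CL22}. For unitary
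groups, $e(\RU(p,q))=(-1)^{pq-\lfloor(p+q)^2/4\rfloor}$.

We attach to $V$ a Hermitian space $(E,h)$. In case (A) it is $V$ itself.
Otherwise $E=V\otimes\BC$, with $h(u,v)=\langle u,\bar v\rangle$ in cases (B), (D)
and $h(u,v)=i\langle u,\bar v\rangle$ in case (C). For $X\in\Fg(\BR)$ the operator
$A_X=-iX$ is self-adjoint on $E$. Put
\[
\chi_X(t)=\det(t-A_X)\in\BR[t].
\]
A root of $\chi_X$ is called \textbf{elliptic} if it is real in case (A), and
real and positive in the other cases. We call $X$ \textbf{generic} if $\chi_X$ has
simple roots. In that case let $t_1>t_2>\cdots$ be the elliptic roots, and let
$\eta_r(X)$ be the sign of $h$ on the eigenline of $t_r$. The $\tG(\BR)$-orbit of
$X$ is determined by $\chi_X$ and these signs (\cite[\S1.3]{Wa10},
\cite[\S3.1]{CL22}).

The form $\tr_E(XY)$ identifies $\Fg$ with its dual. An orbit $\CO$ of dimension
$2d$ then has a symplectic form $\omega_\CO$ and a Liouville measure
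\[
\mu_\CO=\frac{|\omega_\CO^d|}{(2\pi)^d\,d!},
\]
which is a tempered distribution. We write $\CO_X$ for the $\tG(\BR)$-orbit of
$X$, and $\mu_X$ for its Liouville measure. For generic $X$, this is the orbital
integral normalized by $D^G(X)^{1/2}$, where $D^G$ is the absolute value of the
Weyl discriminant.

\subsection{Endoscopic transfer}\label{subsec:transfer}

A tempered distribution is \textbf{stable} if it vanishes on every Schwartz
function whose stable regular orbital integrals vanish. For a polynomial $\chi$
with simple roots, put
\[
\mu^\st_\chi=\sum_{\chi_X=\chi}\mu_X,
\]
the sum being over $\tG(\BR)$-orbits. A $\tG(\BR)$-invariant distribution is stable
if and only if it vanishes on the common kernel of the $\mu^\st_\chi$.

We consider the endoscopic groups $H=G(V')\times G(V'')$, where $V'$ and $V''$ are
quasi-split and as follows.
\begin{itemize}
\item In case (A), both are of kind (A), and $\dim V'+\dim V''=\dim V$.
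\item In case (B), both are of kind (B), and $\dim V'+\dim V''=\dim V+1$.
\item In case (C), $V'$ is of kind (C), $V''$ is of kind (D), and
$\dim V'+\dim V''=\dim V$.
\item In case (D), both are of kind (D), $\dim V'+\dim V''=\dim V$, and
$\sig V'+\sig V''\equiv\sig V\pmod4$.
\end{itemize}
The list contains all elliptic endoscopic groups. Let $\chi'$ and $\chi''$ be the
polynomials of elements of $\Fg(V')(\BR)$ and $\Fg(V'')(\BR)$. Put
$\chi=\chi'\chi''/t$ in case (B), and $\chi=\chi'\chi''$ otherwise. If $\chi$ has
simple roots and $\chi_X=\chi$, define
\begin{equation}\label{eq:Delta}
\Delta(X)=\prod_{r:\ \chi''(t_r)=0}(-1)^{r-1}\eta_r(X),
\qquad
\mu^\kappa_{\chi',\chi''}=\sum_{\chi_X=\chi}\Delta(X)\mu_X.
\end{equation}
Within a stable class, $\Delta$ transforms by the endoscopic character, and it
equals $1$ on a Kostant section (Remark \ref{rmk:kostant}). By
\cite[Thm.~5.1]{Ko99}, it is therefore the Langlands--Shelstad transfer factor for
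Lie algebras with the discriminant term omitted; compare \cite{Wa10}.

Transfer factors may be rescaled. We use $\frac12\Delta$ in case (C) when
$V''\ne0$ and in case (D) when $V',V''\neq0$, and we use $\Delta$ otherwise. The
factor $\frac12$ compensates for the two stable classes that share a polynomial in
a nonzero space of kind (D). With this choice, a transfer $f^H$ of a function $f$
satisfies in every case
\begin{equation}\label{eq:matching}
(\mu^\st_{\chi'}\otimes\mu^\st_{\chi''})(f^H)=\mu^\kappa_{\chi',\chi''}(f).
\end{equation}

\begin{thm}[{\cite[Thm.~1.0.1, Cor.~1.0.4, Prop.~1.0.5]{CL25}}]\label{thm:CL}
Every Schwartz function $f$ on $\Fg(\BR)$ has a Schwartz transfer $f^H$. There is a
constant $\gamma\ne0$ such that $\gamma\wh{f^H}$ is then a transfer of $\wh f$. The
Fourier transform of a stable distribution is stable.
\end{thm}

A distribution $\Theta$ on $\Fg(\BR)$ is the \textbf{transfer} of a stable
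distribution $\Theta_H$ if $\Theta(f)=\Theta_H(f^H)$ for all $f$. If $\Theta_H$ is
invariant under the full isometry groups, then $\Theta_H(f^H)$ depends only on the
left side of \eqref{eq:matching}. Note that
$\CN^\st(\Fh)=\CN^\st(\Fg(V'))\otimes\CN^\st(\Fg(V''))$.

\subsection{Signed partitions and packets}\label{subsec:packets}

Let $N\in\Fg(\BR)$ be nilpotent. Then $E$ is an $h$-orthogonal sum of cyclic
subspaces for $A_N$, which we call \textbf{rows}. A row of size $n$ with generator
$u$ is given the sign of $h(A_N^{n-1}u,u)$. The orbit $\CO_N$ is determined by the
partition $\lam$ formed by the sizes, called its type, and by the sums
$\sig_n(\CO_N)$ of the signs of the rows of size $n$ \cite[\S9.3]{CM93}.

In case (A) every integer $n\geq0$ is called \textbf{good}. In cases (B), (D) the
good integers are the odd ones, and in case (C) they are the even ones. The others
are \textbf{bad}. A bad size $n>0$ has even multiplicity, and $\sig_n=0$.

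Fix an integer $\ell$ at least equal to the number of rows of each partition under
discussion. Outside case (A), we require $\ell\equiv\dim V\pmod 2$. We pad
partitions with zeros to length $\ell$ and put $\lam_{\ell+1}=0$. The bad rows
among $1,\dots,\ell$ fall in a unique way into pairs of adjacent equal rows, the
\textbf{bad pairs}. We say that $\lam$ \textbf{drops} at $k$ if
$\lam_k>\lam_{k+1}$. For $z\in\BF_2^\ell$ put $z_0=0$ and
\[
a_k=(-1)^{k-1+z_k},\qquad d_k=z_1+\dots+z_k\in\BF_2,\qquad s_k=a_1+\dots+a_k.
\]
Then $s_k$ is congruent modulo $4$ to $2d_k$ for even $k$, and to $1+2d_k$ for odd
$k$. Hence $d_{j-1}d_j=1$ exactly when $s_{j-1}$ and $s_j$ have the residues $2$
and $3$ in some order, and so
\begin{equation}\label{eq:hasse}
\sum_{j=1}^kd_{j-1}d_j\equiv\Big\lfloor\frac{s_k+1}{4}\Big\rfloor\pmod 2.
\end{equation}

We call $z$ \textbf{admissible} for $\lam$ if $z_k=0$ on all bad rows and if, in
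case (B), $d_\ell=0$. Giving row $k$ the sign $a_k$ then defines a nilpotent orbit
$\CO(\lam,z)$ for some space of the same kind and dimension as $V$. All nilpotent
$\tG(\BR)$-orbits arise in this way. If $\lam$ drops at $k$, then $d_k(z)$ depends
only on the orbit. For a function $\Phi(z)$ that depends only on $\CO(\lam,z)$, put
\[
\mu(\lam,\Phi)=\sum_{\CO(\lam,z)\subset\Fg(\BR)}\Phi(z)\,\mu_{\CO(\lam,z)},
\]
each orbit being counted once.

A nilpotent $\tG(\BR)$-orbit is a single $G(\BR)$-orbit, except in case (D) when
$\lam$ is \textbf{very even}, that is, nonzero with all parts even. Then $V$ is
split and there are two $G(\BR)$-orbits of type $\lam$. We write $\mu^-_\lam$ for
the difference of their measures.

In case (A), define
\begin{equation}\label{eq:SA}
S(\lam)=\mu\Big(\lam,\ \prod_c(-1)^{(c-1)d_c}\Big),
\end{equation}
where $c$ runs over the column lengths of $\lam$, with multiplicity.

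For the rest of this subsection we exclude case (A). Put
\[
I=\{1\le k\le\ell\mid k\equiv\ell\bmod 2\},\qquad I^\circ=I\smallsetminus\{1\}.
\]
For $k\in I^\circ$, \textbf{block} $k$ consists of the rows $k-1$ and $k$. In case
(B) there is also block $1$, consisting of row $1$. Define $\delta(z)\in\BF_2^I$ by
$\delta_k(z)=z_{k-1}+z_k$. In case (B), if $\CO(\lam,z)\subset\Fg(\BR)$, then
$s_\ell=\sig V$, and \eqref{eq:hasse} gives
\begin{equation}\label{eq:kottwitzB}
e(G)=\prod_{k\in I}(-1)^{d_{k-1}\delta_k}.
\end{equation}

The partition $\lam$ is \textbf{special} if the rows of each block have the same
parity and block $1$, when present, is good. This is the usual notion
\cite[\S6.3]{CM93}. Each block is then either good or a bad pair.

\begin{defin}\label{def:packet}
Let $\lam$ be special. Let $\CX(\lam,V)$ be the set of $x\in\BF_2^I$ that vanish on
the bad blocks and satisfy $\sum x_k=0$ in case (B) and
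$\sum x_k\equiv\frac12\sig V$ in case (D). Write $x_{\le k}=\sum_{j\le k}x_j$. Two
elements lie in the same \textbf{packet} if they have the same $x_{\le k}$ for all
$k\in I$ at which $\lam$ drops. For a function $\vphi$ on $\CX(\lam,V)$ that is
constant on packets, put
\[
S(\lam,\vphi)=\mu(\lam,\vphi\circ\delta).
\]
\end{defin}

Since $\delta(z)_{\le k}=d_k(z)$, this is well defined. If $\vphi$ is the
characteristic function of a packet, $S(\lam,\vphi)$ is the sum of the measures of
all orbits of type $\lam$ with prescribed invariants $d_k$ at the drops $k\in I$.

If $V$ is quasi-split, every $x\in\CX(\lam,V)$ equals $\delta(z)$ for some
$\CO(\lam,z)\subset\Fg(\BR)$. This is clear in case (C). In the orthogonal cases, a
block $k\in I^\circ$ contributes $0$ to the signature if $x_k=0$, and $2$ or $-2$
at our choice if $x_k=1$. The condition on $\sum x_k$ gives the right signature
modulo $4$, and $|\sig V|\le2$, so suitable choices give $\sig V$.

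\subsection{The theorems}\label{subsec:theorems}

\begin{thm}\label{thm:stable}
Let $V$ be quasi-split. In case (A), the distributions $S(\lam)$ form a basis of
$\CN^\st(\Fg)$. In the other cases, a basis consists of the
$S(\lam,\mathbf 1_\Pi)$, where $\lam$ is special and $\Pi\subset\CX(\lam,V)$ is a
packet, together with the $\mu^-_\lam$ if $V$ is split of kind (D).
\end{thm}

To state the transfer formula outside case (A), let $\lam'$ and $\lam''$ be special
partitions for $V'$ and $V''$. Let $\vphi'$ and $\vphi''$ be functions on
$\CX'=\CX(\lam',V')$ and $\CX''=\CX(\lam'',V'')$ that are constant on packets. A
block is \textbf{doubly good} if it is good for both partitions. Let $\nu$ be the
number of doubly good blocks $k\in I^\circ$, and put
\[
J=\{k\in I\mid\text{block $k$ is doubly good, and neither $\lam'$ nor $\lam''$
drops at $k$}\}.
\]
If $k\in J$, then $k<\ell$ and block $k+2$ is also doubly good. For each doubly
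good block $k$, put $\xi_k=-1$ unless $k\in J$, and put $\xi_{k-1}=1$ unless $k=1$
or $k-2\in J$. Let all other $\xi_j$ be zero. Finally, for $z\in\BF_2^\ell$, put
\begin{equation}\label{eq:Psi}
\Psi(z)=\sum_{\substack{x\in\CX',\ y\in\CX''\\ x+y=\delta(z)}}
\vphi'(x)\,\vphi''(y)\prod_{k\in I}(-1)^{d_{k-1}(z)\,y_k}.
\end{equation}
We show in Subsection \ref{subsec:Psi} that $\lam=\lam'+\lam''+\xi$ is a partition
of the kind attached to $V$, and that $\Psi(z)$ depends only on $\CO(\lam,z)$ for
admissible $z$.

\begin{thm}\label{thm:transfer}
Let $V$ be arbitrary, and let $H=G(V')\times G(V'')$ be as in Subsection
\ref{subsec:transfer}.
\begin{enumerate}
\item In case (A), the transfer of $S(\lam')\otimes S(\lam'')$ is
\[
(-1)^\rho\,\mu\Big(\lam'+\lam'',\ \prod_{c'}(-1)^{(c'-1)d_{c'}}
\prod_{c''}(-1)^{c''d_{c''}}\Big).
\]
Here $c'$ and $c''$ run over the column lengths of $\lam'$ and $\lam''$, and $\rho$
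is the number of pairs formed by a column of $\lam'+\lam''$ of even length and a
shorter column of $\lam''$ of odd length.
\item In cases (B), (C) and (D), the transfer of
$S(\lam',\vphi')\otimes S(\lam'',\vphi'')$ is
\[
2^{-\nu-|J|}\,e(G)\,\mu(\lam'+\lam''+\xi,\ \Psi).
\]
\end{enumerate}
\end{thm}

The tensors with a factor $\mu^-_\lam$ are dealt with in Remark \ref{rmk:veryeven}.

For an example, let $G=\Sp_4$, $V'=0$ and $\lam''=(1,1,1,1)$. Then $\nu=2$,
$J=\{2\}$ and $\lam=(2,1,1,0)$, which is not special. Let $\mu_\pm$ be the measures
on the two minimal orbits, indexed by the sign of the first row. The Dirac measure
at $0$ transfers to $\frac14(\mu_++\mu_-)$ from $\SO(2,2)$, and to
$\frac14(\mu_+-\mu_-)$ from $\SO(3,1)$.

\begin{thm}\label{thm:image}
Let $V$ be arbitrary. Put $m=4$ in case (A) and $m=8$ otherwise. As $H$ runs over
the groups of Subsection \ref{subsec:transfer}, the transfers of the spaces
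$\CN^\st(\Fh)$ span the space of those $\sum c(\CO)\mu_\CO\in\CN(\Fg)$ with the
following property: $c(\CO_1)=c(\CO_2)$ whenever $\CO_1$ and $\CO_2$ lie in the
same $G(\BC)$-orbit and
\[
\sig_n(\CO_1)\equiv\sig_n(\CO_2)\pmod m\qquad\text{for all }n>0.
\]
\end{thm}

\section{Limits of semisimple orbital integrals}\label{sec:limits}

In this section we pass from generic orbits to singular semisimple orbits, and
from these to nilpotent orbits. For the results of Harish-Chandra that we use, see
\cite[Part~I]{Va77}.

\subsection{Two limit formulas}\label{subsec:limits}

Let $\chi'$ and $\chi''$ be the polynomials of semisimple elements of
$\Fg(V')(\BR)$ and $\Fg(V'')(\BR)$. In case (A), assume that their roots are real
and that they have none in common. In the other cases, assume that all roots are
real or purely imaginary, that no nonzero root is common, and that $0$ is at most a
simple root for an orthogonal factor.

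Let $Z\in\Fg(\BR)$ be semisimple with $\chi_Z=\chi$. Its centralizer $G_Z$ is a
product of groups $\GL_m$, of at most one symplectic group, and of one unitary
group for each elliptic root. For an elliptic root $t_0$, let $m=m(t_0)$ be its
multiplicity, $q$ the negative index of $h$ on its eigenspace, and $M(t_0)$ the
total multiplicity of the larger real roots. Put
\[
\omega(t_0)=(-1)^{q+m(m-1)/2}.
\]
This sign does not change when a hyperbolic plane is removed from the eigenspace.
We have $e(G_Z)=\prod_{t_0}\omega(t_0)^{m(t_0)-1}$, and we define
\begin{equation}\label{eq:DeltaZ}
\Delta(Z)=\prod_{\chi''(t_0)=0}(-1)^{m(t_0)M(t_0)}\,\omega(t_0),
\end{equation}
both products being over elliptic roots. Extending the notation of Subsection
\ref{subsec:transfer}, put
\[
\mu^\st_\chi=\sum_Ze(G_Z)\mu_Z,\qquad
\mu^\kappa_{\chi',\chi''}=\sum_Ze(G_Z)\Delta(Z)\mu_Z,
\]
where $Z$ runs over the semisimple $\tG(\BR)$-orbits with $\chi_Z=\chi$. The next
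lemma is a Lie algebra form of a well-known identity; compare \cite[\S3]{Ko88}.

\begin{lem}\label{lem:singular}
The distributions $\mu^\st_{\chi'}$ and $\mu^\st_{\chi''}$ are stable, and the
transfer of $\mu^\st_{\chi'}\otimes\mu^\st_{\chi''}$ is
$\mu^\kappa_{\chi',\chi''}$.
\end{lem}

\begin{proof}
Let $L$ be $\GL_m$, $\Sp_{2m}$ or $\RU(p,q)$. Let $\mu_Y^{L,\st}$ be the stable
orbital integral at a regular element $Y$ of a fundamental Cartan subalgebra. There
is a constant coefficient differential operator $\partial$ such that
\[
\lim_{Y\to0}\partial\,\mu_Y^{L,\st}(f)=e(L)f(0),
\]
the limit being taken in a chamber, and for $\RU(p,q)$ the operator depends only on
$p+q$. Indeed, for the operator given by the product of the positive roots,
Harish-Chandra's limit formula shows that the limit is a constant times $f(0)$. The
constant is nonzero for $\GL_m$. For the other groups it can be read from the
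Fourier transform of $\mu_Y^{L,\st}$ on the compact Cartan subalgebra. By
Rossmann's formula \cite{Ro78}, this is the corresponding function for the compact
form times $(-1)^{q(L)}$, where $2q(L)$ is the dimension of the symmetric space of
$L$. As $q(\RU(p,q))=pq$, the assertion follows.

Now let $L=G_Z$ and $f\in C_c^\infty(\Fg(\BR))$. Semisimple descent gives
$f_Z\in C_c^\infty(\Fl(\BR))$ with $f_Z(0)=\mu_Z(f)$ and
$\mu_{Z+Y}(f)=\mu^L_Y(f_Z)$ for small regular $Y$. Hence
\begin{equation}\label{eq:descent}
\lim_{Y\to0}\partial\sum_{Y_1}\mu_{Z+Y_1}(f)=e(G_Z)\mu_Z(f),
\end{equation}
where $Y_1$ runs over the $L(\BR)$-classes in the stable class of $Y$. By the
continuity of the invariant integral, this also holds for Schwartz functions.

The groups $G_Z$, and their analogues in $H$, differ only in the signatures of the
unitary factors. We may therefore use the same $Y$ and $\partial$ for all of them.
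The element $Y$ determines perturbations $\chi'_Y,\chi''_Y,\chi_Y$ with simple
roots. Grouping nearby eigenvalues shows that the orbits with polynomial $\chi_Y$
are the $\CO_{Z+Y_1}$, each occurring once. An elliptic root $t_0$ of $\chi''$
splits into the roots $t_{M+1},\dots,t_{M+m}$, and
\[
\prod_{r=M+1}^{M+m}(-1)^{r-1}\eta_r=(-1)^{mM}\omega(t_0).
\]
Thus $\Delta(Z+Y_1)=\Delta(Z)$. By \eqref{eq:descent}, the distributions in the
lemma arise from their generic versions on differentiating in $Y$ and letting
$Y\to0$. This proves stability, and the transfer identity follows from
\eqref{eq:matching}.
\end{proof}

For a nilpotent $N$, choose an $\mathfrak{sl}_2$-triple with nilpositive element
$N$ and nilnegative element $N^-$, real if $N$ is real. The Slodowy slice
$\CS_N=N+\ker\mathrm{ad}\,N^-$ is transverse to every orbit that it meets. If
$\varrho$ is the cocharacter of the triple, the maps
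$Y\mapsto s\,\Ad(\varrho(s^{-1/2}))Y$ preserve $\CS_N$ and contract it to $N$ as
$s\to0$. Consequently $\CO_Z$ meets $\CS_N$ if and only if $N$ lies in the closure
of $\bigcup_{s>0}\CO_{sZ}$ (see also \cite{FM21}). We then say that $Z$
\textbf{degenerates} to $N$. The next lemma is a special case of the limit formula
in \cite{Ha12}.

\begin{lem}\label{lem:limit}
For $Z$ as above, we have the equality of tempered distributions
\[
\lim_{s\to0^+}\mu_{sZ}=\sum_N|\CO_Z\cap\CS_N|\,\mu_N,
\]
where $N$ runs over the nilpotent $\tG(\BR)$-orbits of dimension $\dim\CO_Z$.
\end{lem}

\begin{proof}
All derivatives of $X\mapsto\mu_X(f)$ are bounded on the regular part of a Cartan
subalgebra. Applying this on thin sectors $\{sZ+uY_1\mid 0<u<cs\}$ and using
\eqref{eq:descent}, we see that the limit exists. It is a positive invariant
measure on the nilpotent cone, with the same homogeneity as the measure on a
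nilpotent orbit of dimension $\dim\CO_Z$. So it is a combination of the $\mu_N$ in
the statement.

Let $B\subset G(\BR)$ be a small submanifold through $1$, complementary to the
centralizer of $N$. The action map $B\times\CS_N(\BR)\to\Fg(\BR)$ is a local
diffeomorphism at $(1,N)$. The contraction carries the finite set
$\CO_Z\cap\CS_N$ onto $\CO_{sZ}\cap\CS_N$, whose points $Y$ therefore tend to $N$.
Near $N$, the orbit $\CO_{sZ}$ is the disjoint union of the sets $\Ad(B)Y$. The
pull-back to $B$ of the symplectic form of $\CO_Y$ is continuous in $Y$. Hence each
of these sets contributes $\mu_N$ in the limit.
\end{proof}

\subsection{Hermitian matrix polynomials}\label{subsec:model}

We construct degenerations by means of the sign characteristic of a matrix
polynomial \cite{GLR80}. Let $\mathsf M(t)$ be an $n\times n$ matrix over $\BC[t]$
with nonzero determinant, Hermitian for real $t$. Put
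\[
E=\BC[t]^n/\mathsf M\,\BC[t]^n,\qquad
h(u,v)=\sum_{t_0\in\BC}\mathop{\mathrm{Res}}_{t=t_0}\
\overline{v(\bar t)}^{\,T}\mathsf M(t)^{-1}u(t),
\]
and let $Z$ be multiplication by $it$. Then $A_Z$ is multiplication by $t$, and
$\chi_Z$ is proportional to $\det\mathsf M$. If $\mathsf M^{-1}$ has only simple
poles, then $Z$ is semisimple, and the form $h$ on the eigenspace of a real root
$t_0$ is the non-degenerate quotient of the Hermitian form
$\mathrm{Res}_{t_0}\mathsf M^{-1}$. The matrix $\mathsf M=(at^m)$ gives a single
row of size $m$ and sign $a$.

If $\overline{\mathsf M(-\bar t)}=\mp\mathsf M(t)$, then
$u(t)\mapsto\overline{u(-\bar t)}$ is a real structure on $E$ that commutes with
$Z$. Its fixed space $V$ is quadratic for the upper sign and symplectic for the
lower sign, and $Z\in\Fg(V)(\BR)$. From now on, $\eps=1$ in case (C) and $\eps=0$
in cases (B), (D).

\begin{lem}\label{lem:model}
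Let $a,a'\in\{\pm1\}$.
\begin{enumerate}
\item Let $P\in\BR[t]$ be monic with simple roots, and let $\mathsf M=(aP)$. The
sign of $h$ at the $r$-th largest real root is $a(-1)^{r-1}$, and $Z$ degenerates
to one row of size $\deg P$ and sign $a$.
\item Let $P,Q\in\BR[t]$ be monic and even. Assume that $PQ$ has simple nonzero
roots and that the positive roots of $Q$ exceed those of $P$. If $Q\ne1$, assume
$aa'Q(0)<0$ and put $\beta=|Q(0)|^{1/2}$. Let $\mathsf M=t^\eps P\,\mathsf M_0$,
where
\[
\mathsf M_0=\begin{pmatrix}0&i\\-i&0\end{pmatrix}\ \text{ if }Q=1,\qquad
\mathsf M_0=\begin{pmatrix}a\,\dfrac{Q(t)-Q(0)}{t}&i\beta\\[8pt]
-i\beta&a't\end{pmatrix}\ \text{ if }Q\ne1.
\]
Then $A_Z$ is semisimple, with invariant factors $t^\eps PQ$ and $t^\eps P$. The
eigenspace of a positive root of $P$ is a hyperbolic plane. The eigenline of the
$j$-th largest positive root of $Q$ has sign $a(-1)^{j-1}$. If $Q=1$, then $Z$
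degenerates to a bad pair of size $\eps+\deg P$. If $Q\ne1$, it degenerates to two
rows of sizes $\eps+\deg PQ-1$ and $\eps+\deg P+1$, with signs $a$ and $a'$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the residue is $a/P'(t_0)$. In (2), the assertions about eigenspaces are
clear for $Q=1$, so let $Q\neq1$. Then $\det\mathsf M_0=aa'Q$, and $\mathsf M^{-1}$
has simple poles. At a positive root $t_0$ of $Q$, the adjugate of $\mathsf M_0$
has rank one and has $a't_0$ as a diagonal entry, and $P(t_0)>0$. So the residue
has the sign of $aQ'(t_0)$. At a positive root of $P$, the determinant of
$\mathsf M_0$ has the same sign as $\det\mathsf M_0(0)=-\beta^2$, so the residue is
indefinite.

Now multiply all roots by $s>0$. The signs just computed do not change, so the new
element is conjugate to $sZ$. As $s\to0$, the matrix $\mathsf M$ tends to a matrix
of monomials that defines the stated rows. Let $n_j$ be their sizes and $e_j$ the
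standard basis vectors. The $t^ie_j$ with $i<n_j$ form a basis of $E$ for all
$s\ge0$, in which $h$, $Z$ and the real structure are continuous in $s$. Nearby
non-degenerate forms are isometric by maps close to the identity. This gives the
degeneration.
\end{proof}

\begin{rmk}\label{rmk:kostant}
Take $a=1$. Apply Part (1) with $P=\chi$ in cases (A), (B), (C), and Part (2) with
$P=1$ and $Q=\chi$ in case (D). We find that a generic class with
$\eta_r=(-1)^{r-1}$ meets the slice at the regular nilpotent element whose first
row is positive. So $\Delta=1$ on this Kostant section.
\end{rmk}

\subsection{Real points in a Slodowy slice}\label{subsec:slice}

We need two facts about sheets. Let $Z\in\Fg(\BC)$ be semisimple. Let $N$ be a
nilpotent element in the closure of $\BC^\times\cdot\Ad(\tG(\BC))Z$ whose orbit has
the same dimension as that of $Z$. Let $C\subset\tG(\BC)$ be the centralizer of the
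triple of $N$.
\begin{enumerate}
\item[(S1)] The $\tG(\BC)$-orbit of $N$ is uniquely determined by $Z$ \cite{BK79}.
\item[(S2)] The set $\Ad(\tG(\BC))Z\cap\CS_N(\BC)$ is a single $C$-orbit, on which
the identity component $C^0$ acts trivially \cite{Ka83}.
\end{enumerate}
The references treat connected groups, and (S1) for $\tG$ is immediate from this
case. As for (S2), let $Y$ and $\Ad(g)Y$ lie in the intersection, with
$g\in\tG(\BC)$. By (S1) for $G$, the elements $N$ and $\Ad(g)N$ are
$G(\BC)$-conjugate. Hence $g\in G(\BC)C$, and we are back in the connected case.

For the rest of this subsection we exclude case (A). A special partition $\lam$ is
\textbf{separated} if $\lam_k\ge\lam_{k+1}+2$ for all $k\in I$. Its packets are
single points.

\begin{defin}\label{def:datum}
Let $\lam$ be separated and $x\in\CX(\lam,V)$. A \textbf{datum} of type $(\lam,x)$
is a family $(Q_k,R_k)_{k\in I}$ of monic even real polynomials with the following
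properties, where $P_k=R_k\prod_{j>k}Q_jR_j$.
\begin{enumerate}
\item The roots of $\prod Q_kR_k$ are simple, nonzero, and real or purely
imaginary. No $R_k$ has a real root. The positive roots of $Q_k$ exceed those of
$Q_j$ for $j>k$.
\item If block $k$ is bad, then $Q_k=1$ and $\lam_k=\eps+\deg P_k$.
\item If block $k\in I^\circ$ is good, then $\lam_{k-1}=\eps+\deg P_kQ_k-1$ and
$\lam_k=\eps+\deg P_k+1$, and the number of positive roots of $Q_k$ has parity
$x_k$.
\item In case (B), $Q_1=1$ and $\lam_1=1+\deg P_1$.
\end{enumerate}
The polynomial of the datum is $\chi=\prod_{k\in I}\chi_k$, where
$\chi_k=t^{2\eps}P_k^2Q_k$ for $k\in I^\circ$ and $\chi_1=tP_1$.
\end{defin}

Since $\lam$ is separated, these conditions prescribe non-negative even degrees for
all $Q_k$ and $R_k$, with $\deg Q_k\ge2$ for good $k\in I^\circ$. So data exist.
Let $b=b(\lam)$ be the number of good blocks $k\in I^\circ$.

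\begin{pro}\label{pro:slice}
Let $\chi$ be the polynomial of a datum of type $(\lam,x)$, and let $\Sigma$ be the
set of semisimple $Z\in\Fg(\BR)$ with $\chi_Z=\chi$.
\begin{enumerate}
\item The orbits in $\Sigma$ have the same dimension as those of type $\lam$. They
degenerate to no nilpotent orbit of this dimension and of another type.
\item Let $N\in\CO(\lam,z)\subset\Fg(\BR)$. Then $\Sigma\cap\CS_N$ is empty unless
$\delta(z)=x$. If $\delta(z)=x$, it consists of $2^b$ elements, all conjugate under
$\tG(\BR)$.
\item Let $Z$ be one of these elements, and let $t_0$ be the $j$-th largest
positive root of $Q_k$. Up to hyperbolic planes, its eigenspace is a line of sign
$a_{k-1}(-1)^{j-1}$ in cases (C), (D). In case (B) there is one further line, of
sign $a_1(-1)^{r-1}$, where $t_0$ is the $r$-th largest positive root of $P_1$.
\end{enumerate}
\end{pro}

\begin{proof}
For a good block $k\in I^\circ$ we have $a_{k-1}a_k=-(-1)^{\delta_k(z)}$, and
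$Q_k(0)$ has sign $(-1)^{x_k}$. So the hypothesis $a_{k-1}a_kQ_k(0)<0$ of Lemma
\ref{lem:model}(2) means $\delta_k(z)=x_k$. Choose such signs and take the sum of
the models, using $\mathsf M=(a_1tP_1)$ for block $1$. We see that over $\BC$ the
orbit of type $\lam$ lies in the closure of the cone over the semisimple orbit with
polynomial $\chi$.

Let $c(X)$ be the dimension of the centralizer of $X$ in $\GL(E)$. It equals
$\sum(2k-1)n_k$, where $n_1\ge n_2\ge\cdots$ are the degrees of the invariant
factors. Passing from $Z$ to $N$ moves one box from row $k-1$ to row $k$ in each
good block $k\in I^\circ$. Hence $c(N)=c(Z)+2b$. Let $o$ be the number of odd parts
of $\lam$. The centralizers in $G$ have dimensions
\[
\tfrac12\big(c(Z)\pm\dim\ker Z\big)\qquad\text{and}\qquad
\tfrac12\big(c(N)\pm o\big),
\]
with the upper sign in case (C) only. As $o=\dim\ker Z\mp2b$, they agree. Part (1)
now follows from (S1). The same count applies to each block separately.

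Write $(V,N)$ as an orthogonal sum of real pairs $(V_k,N_k)$, one for each block,
and split each good $V_k$ into its rows. Choose the triple compatibly. Let $C_k$ be
the centralizer of the triple of $N_k$ in the complex isometry group of $V_k$. Let
$F_k$ be the set of semisimple points of $\CS_{N_k}(\BC)$ with polynomial $\chi_k$.
By (S2), it is a single orbit of $C_k/\{\pm1\}C_k^0$. The group $C$ is a product of
symplectic and orthogonal groups, and it is generated by $C^0$ and the $C_k$. Hence
$\prod F_k$ is $C$-stable. By (S2), it is the set of all semisimple points of
$\CS_N(\BC)$ with polynomial $\chi$. It remains to find the real points of each
$F_k$.

If block $k$ is bad or $k=1$, then $C_k$ is $\Sp_2$ or $\RO_1$. So $F_k$ is one
point. By Lemma \ref{lem:model}, it is real and conjugate to the model.

Let block $k\in I^\circ$ be good. Then $C_k$ is $\RO_1\times\RO_1$ or $\RO_2$, and
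$F_k=\{Y,\Ad(\tau)Y\}$, where $\tau$ acts by $1$ on the first row and by $-1$ on
the second. We claim that these two points are distinct. Otherwise $Y$ preserves
both rows. On each of them it lies in the slice at a single Jordan block, so it is
cyclic, and being semisimple it has simple eigenvalues. In cases (B), (D) the rows
have odd dimension, so $Y$ has a kernel, whereas $\chi_k(0)\ne0$. In case (C) the
rows are symplectic, so $Y$ is invertible, whereas $\chi_k(0)=0$. The claim
follows.

If $\delta_k(z)=x_k$, Lemma \ref{lem:model}(2) shows that one point of $F_k$ is
real and conjugate to the model. Since $\tau$ is real, the same holds for the
other. Changing the sign $a_k$ amounts to multiplying the second row by $i$. This
leaves $F_k$ unchanged and composes complex conjugation with $\tau$. So if
$\delta_k(z)\ne x_k$, complex conjugation exchanges the two points. This proves
(2), and (3) follows from the signs in Lemma \ref{lem:model}.
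\end{proof}

\section{Parabolic induction}\label{sec:induction}

This section prepares the reduction to separated partitions. Case (A) is excluded
throughout, and all distributions are invariant under the full isometry groups.

\subsection{Injectivity}\label{subsec:injective}

Let $V^+$ be the sum of $V$ and $k$ hyperbolic planes, with isometry group $\tG^+$.
The stabilizer $P$ of an isotropic $k$-plane in $V^+$ has Lie algebra
$\Fm\oplus\Fn$, with $\Fm=\mathfrak{gl}_k\oplus\Fg$. For a Schwartz function $f$ on
$\Fg^+(\BR)$, let $f^P$ be its constant term. It is obtained by averaging over a
maximal compact subgroup of $\tG^+(\BR)$ and integrating along $\Fn(\BR)$. We
normalize the measures so that
\begin{equation}\label{eq:constantterm}
\mu_Y(f)=\mu_Y^{\Fm}(f^P)
\end{equation}
for all $Y\in\Fm(\BR)$ whose centralizer lies in $\GL_k\times\tG$. For a
distribution $\Theta$ on $\Fg(\BR)$, put
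\[
(\Ind_k\Theta)(f)=\Theta\big(f^P(0,\cdot)\big).
\]

\begin{lem}\label{lem:compatible}
The map $\Ind_k$ preserves stability. If $\Theta$ is the transfer of
$\Theta'\otimes\Theta''$, then $\Ind_k\Theta$ is the transfer both of
$\Ind_k\Theta'\otimes\Theta''$ and of $\Theta'\otimes\Ind_k\Theta''$.
\end{lem}

\begin{proof}
Let $f$ and $f^H$ satisfy \eqref{eq:matching} for the enlarged groups, and let
$P_H$ be the analogue of $P$. An element $B\in\mathfrak{gl}_k(\BR)$ in general
position contributes no elliptic root, so it does not affect $\Delta$. By
\eqref{eq:constantterm}, the functions
\[
B\mapsto\mu^\kappa_{\chi',\chi''}\big(f^P(B,\cdot)\big),\qquad
B\mapsto(\mu^\st_{\chi'}\otimes\mu^\st_{\chi''})\big((f^H)^{P_H}(B,\cdot)\big)
\]
have the same regular orbital integrals on $\mathfrak{gl}_k(\BR)$. They therefore
agree at $B=0$, which proves the second assertion. The first is proved in the same
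way, with $\mu^\st_\chi$ in the first function and zero as the second.
\end{proof}

Let $\CD(V)$ be the space of $\tG(\BR)$-invariant tempered distributions $\Theta$
such that $\wh\Theta$ is a function and $F_\Theta=(D^G)^{1/2}\wh\Theta$ is locally
bounded, and continuous on the generic set. By Harish-Chandra's regularity theorem,
$\CD(V)$ contains the invariant elements of $\CN(\Fg)$. For these, $F_\Theta$ is a
polynomial on each chamber of each Cartan subalgebra. By Theorem \ref{thm:CL} and
the Weyl integration formula, $\Theta\in\CD(V)$ is stable if and only if
$F_\Theta(X)$ depends only on $\chi_X$.

The same two results show that an invariant $\Theta_H\in\CN^\st(\Fh)$ has a
transfer $\Theta$, and that $\Theta\in\CD(V)$. Indeed, $F_\Theta(X)$ is a constant
times the finite sum of the values $F_{\Theta_H}(X_H)$, weighted by the transfer
factor, over the stable classes $X_H$ that correspond to $X$.

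\begin{lem}\label{lem:injective}
Let $\Theta\in\CD(V)$. If $\Ind_k\Theta=0$, then $\Theta=0$. If $\Ind_k\Theta$ is
stable, then $\Theta$ is stable.
\end{lem}

\begin{proof}
Let $\Omega$ be the disjoint union of the positive real axis and the open first
quadrant of $\BC$, each with its Lebesgue measure. Give their points the weights
$1$ and $2$ respectively. A generic orbit $\CO_X$ is described by a pair
$(\alpha,W)$. Here $\alpha$ lists the elliptic roots with their signs, and
$W\subset\Omega$ is the set of eigenvalues of $X$ in $\Omega$. Whether a pair occurs
in $\Fg(\BR)$ depends only on $\alpha$ and on the weight of $W$. Let $F_\alpha(W)$
be the value of $F_\Theta$ at $(\alpha,W)$, or zero if the pair does not occur.

Induction commutes with the Fourier transform. Up to a nonzero constant, the
normalized induced function at a generic $X\in\Fg^+(\BR)$ is
\[
\sum_UD^{\GL(U)}(X|_U)^{1/2}\,F_\Theta(X|_{U^\perp/U}),
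\]
where $U$ runs over the $X$-stable isotropic $k$-planes; see \cite[\S3.4]{BP20}.
Such a $U$ is given by a subset $W_1\subset W$ of weight $k$ and a choice between
$w$ and $-w$ for each $w\in W_1$. Hence $F_{\Ind_k\Theta}(\alpha,W)$ is a constant
multiple of
\[
(\psi*F_\alpha)(W)=\sum_{W=W_1\sqcup W_2}\psi(W_1)F_\alpha(W_2).
\]
The function $\psi$ does not depend on $\alpha$. It is positive on sets of weight
$k$ and zero on other sets.

We claim that $F\mapsto\psi*F$ is injective on locally bounded continuous functions
supported on sets of bounded size. For $u\in C_c(\Omega)$, put
\[
p_F(u)=\sum_{n\ge0}\frac1{n!}\int_{\Omega^n}F(\{w_1,\dots,w_n\})\,
u(w_1)\cdots u(w_n)\,dw.
\]
This is a polynomial function of $u$, and by polarization it vanishes only if
$F=0$. Moreover $p_{\psi*F}=p_\psi p_F$. Since the polynomial functions on a vector
space form an integral domain, the claim follows.

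For the first assertion, apply the claim to each $F_\alpha$. For the second, apply
it to $F_\alpha-F_{\alpha'}$, where $\alpha$ and $\alpha'$ both occur in $\Fg(\BR)$
and differ only in their signs.
\end{proof}

\subsection{Induced nilpotent measures}\label{subsec:induced}

We write $(2^k)$ for the partition with $k$ parts equal to $2$.

\begin{lem}\label{lem:induced}
Let $1\le k\le\ell$, and let $\Phi(z)$ depend only on $\CO(\lam,z)$.
\begin{enumerate}
\item If the rows $k,k+1$ do not form a bad pair, then
$\Ind_k\,\mu(\lam,\Phi)=\mu(\lam^+,\Phi)$, where $\lam^+=\lam+(2^k)$.
\item If they form a bad pair of size $n$, then
$\Ind_k\,\mu(\lam,\Phi)=\mu(\lam^+,\Phi^+)$, where
\[
\lam^+=(\lam_1+2,\dots,\lam_{k-1}+2,\,n+1,\,n+1,\,\lam_{k+2},\dots).
\]
Here $\Phi^+(z)=0$ if $z_k\ne z_{k+1}$. Otherwise $\Phi^+(z)=2\Phi(\bar z)$, where
$\bar z$ is obtained from $z$ by setting these two entries to zero.
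\end{enumerate}
\end{lem}

\begin{proof}
Consider the pairs $(U,N)$ in which $U$ is an isotropic $k$-plane, $N\in\Fg^+$
kills $U$, and $N|_{U^\perp/U}$ has type $\lam$. On a dense open set of pairs, $N$
has type $\lam^+$ \cite[Thm.~7.3.3]{CM93}. For such $N$, the complex planes $U$ are
finite in number and form one orbit under the centralizer of $N$
\cite[Thm.~1.3]{LS79}.

Let $N_0\in\Fg(\BR)$ have type $\lam$. The measure $\Ind_k\,\mu_{N_0}$ is the
push-forward of a measure on the manifold
$\tG^+(\BR)\times^{P(\BR)}(\CO_{N_0}+\Fn(\BR))$. Apply \eqref{eq:constantterm} to
$Y=(s\cdot1,N_0)$ and let $s\to0$. This shows that the latter measure is defined by
the pull-back of the Liouville form. Therefore the coefficient of $\mu_N$ in
$\Ind_k\,\mu(\lam,\Phi)$ is the sum, over the real planes $U$, of the values of
$\Phi$ on the orbit of $N|_{U^\perp/U}$.

In (1), take $U=\ker N\cap\mathrm{Im}\,N^{\lam_k+1}$, the kernel of $N$ on the
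first $k$ rows. It is fixed by the centralizer, so it is the only plane. Passing to
$U^\perp/U$ shortens these rows by $2$. It keeps their signs, because
$h(A_N^{m+1}u,u)=h(A_N^{m-1}A_Nu,A_Nu)$.

In (2), the kernel of $N$ on the rows $k,k+1$ is a quadratic plane with signs $a_k$
and $a_{k+1}$. Let $U$ be the sum of an isotropic line in this plane and the kernel
of $N$ on the first $k-1$ rows. The centralizer permutes the two planes so
obtained, so there are no others. They are real exactly when $a_k=-a_{k+1}$, that
is, when $z_k=z_{k+1}$. Both then give the orbit $\CO(\lam,\bar z)$.
\end{proof}

\subsection{\texorpdfstring{The function $\Psi$}{The function Psi}}
\label{subsec:Psi}

We use the notation of Subsection \ref{subsec:theorems}, with
$\lam=\lam'+\lam''+\xi$. For $k\in I$ with $k<\ell$, let $m_k$ be the number of
doubly good blocks among $k$ and $k+2$. If $k\notin J$, then
\begin{equation}\label{eq:drops}
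\lam_k-\lam_{k+1}=(\lam'_k-\lam'_{k+1})+(\lam''_k-\lam''_{k+1})-m_k.
\end{equation}
If $m_k=1$, one of the two differences on the right is odd. If $m_k=2$, both are
even and one is nonzero. So \eqref{eq:drops} is non-negative. We also have
$\lam_k=\lam_{k+1}$ for $k\in J$, $\lam_{k-1}\ge\lam_k$ for $k\in I^\circ$, and
$\lam_\ell\ge0$. Thus $\lam$ is a partition. By parity, its bad rows are those of
the blocks that are bad for both $\lam'$ and $\lam''$, and the rows $k,k+1$ with
$k\in J$. These are its bad pairs. Two further facts will be needed.
\begin{enumerate}
\item[(P1)] If the two rows of a block are equal and good in $\lam$, then the block
is good for exactly one of $\lam'$ and $\lam''$.
\item[(P2)] If $k\in I$, $k<\ell$, and the rows $k,k+1$ are equal and good in
$\lam$, then they are equal and good in $\lam'$ or in $\lam''$.
\end{enumerate}
For (P1), a doubly good block whose rows are good in $\lam$ has
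$\xi_{k-1}-\xi_k=2$. For (P2), the two differences in \eqref{eq:drops} add up to
$m_k$. If $m_k=0$, both vanish, and one of the partitions is good there. If
$m_k=1$, one vanishes, and that partition is good on the doubly good block. If
$m_k=2$, both are even, so one vanishes.

To \emph{flip} an entry of a vector over $\BF_2$ means to add $1$ to it.

\begin{lem}\label{lem:Psi}
\leavevmode
\begin{enumerate}
\item Suppose that $k\in J$, or that the rows $k,k+1$ of $\lam$ are equal and good.
If $z_k=z_{k+1}$, then flipping both entries does not change $\Psi(z)$.
\item If $k\in J$ and $z_k\ne z_{k+1}$, then $\Psi(z)=0$.
\item In case (C), if $\lam_k=0$, then $\Psi(z)$ does not depend on $z_k$.
\item If four consecutive rows of $\lam$ are equal and good and have the same sign,
then flipping the four entries does not change $\Psi(z)$.
\end{enumerate}
Consequently, for admissible $z$, the value $\Psi(z)$ depends only on the numbers
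$\sig_n(\CO(\lam,z))$ modulo $8$.
\end{lem}

\begin{proof}
Let $k\in I$. If the rows $k,k+1$ are equal and good in $\lam'$, then flipping
$x_k$ and $x_{k+2}$ preserves $\CX'$ and $\vphi'$. We call this the move at $k$. The
analogous move on $y$ preserves $\CX''$ and $\vphi''$, and it multiplies the sign in
\eqref{eq:Psi} by $(-1)^{d_{k-1}+d_{k+1}}=(-1)^{z_k+z_{k+1}}$.

In (1), the flip changes $d_k$ and no other $d_j$. Suppose first that the two rows
form a block. Then $\delta(z)$ is unchanged and $\delta_{k+1}(z)=0$. By (P1) we
have $y_{k+1}=0$ in every term, so $d_k$ does not occur in \eqref{eq:Psi}. If
instead $k\in I$, then $\delta_k$ and $\delta_{k+2}$ are flipped. By (P2) or the
definition of $J$, a move at $k$ is available, and it matches the terms of the two
sums.

In (2), making the move at $k$ on both $x$ and $y$ preserves $x+y$ and changes the
sign of each term.

In (3), let $j$ be the block containing row $k$. Then $\lam'_j=0$, so flipping
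$x_j$ preserves $\CX'$ and $\vphi'$. Flipping $z_k$ changes $\delta_j$ and the
$d_i$ with $i\ge k$. If $i\in I$ and $i-1\ge k$, then block $i$ is zero in
$\lam''$, so $y_i=0$. Hence flipping $x_j$ matches the terms.

In (4), the four entries of $z$ alternate. Suppose that the rows form the blocks
$k$ and $k+2$. Then $\delta_k=\delta_{k+2}=1$, and (P1), (P2) give $y_k=y_{k+2}$ in
every term. The flip preserves $\delta(z)$ and changes only $d_{k-1}$ and
$d_{k+1}$, so no term changes. Otherwise the rows are $k,\dots,k+3$ with $k\in I$.
The flip changes $\delta_k$ and $\delta_{k+4}$, but no $d_{j-1}$ with $j\in I$. By
(P1) and (P2), the partition for which block $k+2$ is good admits the moves at $k$
and $k+2$. Their composite matches the terms, since $z_k+\dots+z_{k+3}=0$.

The flip in (1) exchanges two adjacent opposite signs, and the flip in (4) changes
one signature by $8$. Together with (3), this gives the last assertion.
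\end{proof}

\section{The basic cases and the reduction}\label{sec:reduction}

We now prove Theorems \ref{thm:stable} and \ref{thm:transfer}. Subsections
\ref{subsec:unitary} and \ref{subsec:basic} treat the cases that are limits of
semisimple identities. Subsection \ref{subsec:reduction} derives the others, and
Subsection \ref{subsec:exhaustion} shows that there are no further stable elements
in $\CN(\Fg)$.

\subsection{Unitary groups}\label{subsec:unitary}

Put $\lam=\lam'+\lam''$. Its columns are those of $\lam'$ together with those of
$\lam''$. Attach distinct real numbers to the columns, in such a way that a
strictly shorter column gets a larger number. Let $\chi'$, $\chi''$ and $\chi$ have
these numbers as roots, with the column lengths as multiplicities. Let $P_k$ be the
monic polynomial whose roots, all simple, are those of the columns of length at
least $k$. Then $\deg P_k=\lam_k$.

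Let $N\in\CO(\lam,z)$. By Lemma \ref{lem:model}(1), the element $Z$ defined by
$\mathsf M=\mathrm{diag}(a_kP_k)$ degenerates to $N$. Both centralizers have
dimension $\sum c^2$, and $C$ is connected. By (S1) and (S2), only the type $\lam$
occurs in Lemma \ref{lem:limit}, and $\CS_N$ contains exactly one semisimple point
with polynomial $\chi$. This point is conjugate to $Z$ under $G(\BR)$.

Let $t_0$ be the root of a column of length $c$, and put $M=M(t_0)$. Its eigenspace
has the signs $a_k(-1)^{n_k}$ for $k\le c$, where $n_k$ counts the roots of $P_k$
above $t_0$. By our ordering, $\sum_{k\le c}n_k=M$. Hence
$\omega(t_0)=(-1)^{d_c+M}$. The contribution of the column to $e(G_Z)\Delta(Z)$ is
therefore
\[
(-1)^{(c-1)(d_c+M)}\ \text{ if it belongs to }\lam',\qquad
(-1)^{c\,d_c}\ \text{ if it belongs to }\lam''.
\]

Write $M=M'+M''$, according to the roots of $\chi'$ and $\chi''$. Multiply all
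roots by $s$ and let $s\to0^+$. By Lemma \ref{lem:limit} and the same computation
for $V'$ and $V''$, the distributions $\mu^\st_{\chi'}$ and $\mu^\st_{\chi''}$ tend
to
\[
\prod_{c'}(-1)^{(c'-1)M'}S(\lam')\qquad\text{and}\qquad
\prod_{c''}(-1)^{(c''-1)M''}S(\lam'').
\]
By Lemma \ref{lem:singular}, these limits are stable, and their tensor product
transfers to the limit of $\mu^\kappa_{\chi',\chi''}$. This is the formula of
Theorem \ref{thm:transfer}(1), with the sign $\prod_c(-1)^{(c-1)M''}$ taken over
all columns of $\lam$. For a column of even length, $M''$ has the parity of the
number of shorter odd columns of $\lam''$. So the sign is $(-1)^\rho$.

\subsection{Separated partitions}\label{subsec:basic}

We turn to cases (B), (C), (D), and assume that $\lam'$ and $\lam''$ are separated.
By linearity we may take $\vphi'=\mathbf 1_x$ and $\vphi''=\mathbf 1_y$. Here $J$
is empty, and $\lam=\lam'+\lam''+\xi$ is special and separated, with
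\[
b(\lam)=b(\lam')+b(\lam'')-\nu.
\]

Choose data $(Q'_k,R'_k)$ and $(Q''_k,R''_k)$ of types $(\lam',x)$ and
$(\lam'',y)$, without common roots. We can arrange that the positive roots of
$Q'_kQ''_k$ exceed those of $Q'_jQ''_j$ for $j>k$. A comparison of degrees shows
that $(Q'_kQ''_k,R'_kR''_k)$ is then a datum of type $(\lam,x+y)$; this is where
$\xi$ comes from. The three polynomials $\chi',\chi'',\chi$ satisfy the hypotheses
of Subsection \ref{subsec:limits}.

\begin{lem}\label{lem:sign}
Let $N\in\CO(\lam,z)\subset\Fg(\BR)$ with $\delta(z)=x+y$, and let
$Z\in\Sigma\cap\CS_N$. Then
\[
e(G_Z)=e(G),\qquad \Delta(Z)=\prod_{k\in I}(-1)^{d_{k-1}y_k}.
\]
\end{lem}

\begin{proof}
Let $t_0$ be the $j$-th largest positive root of $Q'_kQ''_k$. We use Proposition
\ref{pro:slice}(3). The multiplicity of $t_0$ is $m=k-1$.

In cases (C) and (D), all these multiplicities are odd, so $e(G_Z)=1=e(G)$. We have
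$M(t_0)\equiv j-1+d_{k-2}\pmod 2$ and $\omega(t_0)=a_{k-1}(-1)^{j-1}$. As $k$ is
even,
\[
(-1)^{mM(t_0)}\omega(t_0)=a_{k-1}(-1)^{d_{k-2}}=(-1)^{d_{k-1}}.
\]

In case (B), the multiplicities are even and $k\geq 3$ is odd. We have
$r-j\equiv d_{k-2}+z_1\pmod2$, so
\[
\omega(t_0)=-a_1a_{k-1}(-1)^{r-j}=(-1)^{d_{k-1}}.
\]
Hence $e(G_Z)=\prod_k(-1)^{d_{k-1}\delta_k}$, which is $e(G)$ by
\eqref{eq:kottwitzB}.

In all cases, each positive root of $Q''_k$ contributes $(-1)^{d_{k-1}}$ to
\eqref{eq:DeltaZ}. For $k\in I^\circ$ the number of these roots has parity $y_k$,
and the factor for $k=1$ is trivial because $d_0=0$.
\end{proof}

Multiply all roots by $s$ and let $s\to0^+$. The first identity of Lemma
\ref{lem:sign} holds for any datum, in particular on the quasi-split spaces $V'$
and $V''$. So Lemma \ref{lem:limit} and Proposition \ref{pro:slice} give
\[
\mu^\st_{\chi'}\to2^{b(\lam')}S(\lam',\mathbf 1_x),\qquad
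\mu^\st_{\chi''}\to2^{b(\lam'')}S(\lam'',\mathbf 1_y),\qquad
\mu^\kappa_{\chi',\chi''}\to2^{b(\lam)}e(G)\,\mu(\lam,\Psi).
\]
By Lemma \ref{lem:singular}, the first two limits are stable, and their tensor
product transfers to the third. This proves the stability assertion and Theorem
\ref{thm:transfer}(2) for separated partitions.

\subsection{Parabolic reduction}\label{subsec:reduction}

Let $V'$ be quasi-split, let $\lam'$ be special, and let $k\in I$. The rows $k,k+1$
lie in different blocks, so they do not form a bad pair. By Lemma
\ref{lem:induced}(1),
\begin{equation}\label{eq:indS}
\Ind_k\,S(\lam',\vphi')=S(\lam'+(2^k),\vphi').
\end{equation}
The set $\CX'$ is unchanged, and $\vphi'$ is still constant on packets. After doing
this once for each $k\in I$, we reach a separated partition. By Subsection
\ref{subsec:basic} and Lemma \ref{lem:injective}, every $S(\lam',\vphi')$ is
therefore stable.

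Write $\Theta(\lam',\lam'')$ for the distribution on the right side of Theorem
\ref{thm:transfer}(2), with $\vphi'$ and $\vphi''$ fixed. We claim that, for
$k\in I$,
\begin{equation}\label{eq:indTheta}
\Ind_k\,\Theta(\lam',\lam'')=\Theta(\lam'+(2^k),\lam'')=\Theta(\lam',\lam''+(2^k)).
\end{equation}
Adding $(2^k)$ to either partition leaves $\nu$, $e(G)$ and the function $\Psi$ on
$\BF_2^\ell$ unchanged. If $k\notin J$, then $J$ is unchanged too, and $\lam$
becomes $\lam+(2^k)$. The rows $k,k+1$ are not a bad pair of $\lam$, so Lemma
\ref{lem:induced}(1) gives the claim. If $k\in J$, then $J$ loses the element $k$,
and $\lam$ becomes the partition $\lam^+$ of Lemma \ref{lem:induced}(2). By Lemma
\ref{lem:Psi}(1) and (2), we have $\Psi^+=2\Psi$. The factor $2$ accounts for the
change in $2^{-|J|}$, and the claim follows.

Suppose that Theorem \ref{thm:transfer}(2) holds for one of the two enlarged pairs
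in \eqref{eq:indTheta}. Let $\Theta\in\CD(V)$ be the transfer of
$S(\lam',\vphi')\otimes S(\lam'',\vphi'')$. By Lemma \ref{lem:compatible},
\eqref{eq:indS} and \eqref{eq:indTheta},
\[
\Ind_k\,\Theta=\Ind_k\,\Theta(\lam',\lam'').
\]
Lemma \ref{lem:injective} gives $\Theta=\Theta(\lam',\lam'')$. Any pair becomes
separated after finitely many enlargements. This completes the proof of Theorem
\ref{thm:transfer}.

\begin{rmk}\label{rmk:veryeven}
The remaining basis elements transfer as follows. In case (C), the stable orbital
integrals of $f^H$ are invariant under $\RO(V'')(\BR)$, so a tensor with a factor
$\mu^-_{\lam''}$ transfers to zero. In case (D) with $V',V''\ne0$, they are
invariant under a simultaneous reflection in $V'$ and $V''$. So a tensor of some
$\mu^-$ with some $S(\cdot,\cdot)$ transfers to zero. Finally, the measure on each
very even orbit is induced from the zero orbit of a Levi subgroup that is a product
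of general linear groups, and transfer commutes with induction. Hence
$\mu^-_{\lam'}\otimes\mu^-_{\lam''}$ transfers to $\pm\mu^-_{\lam'+\lam''}$ if $V$
is split, with the sign depending on the labelling, and to zero otherwise. The same
holds in case (D) when one of $V',V''$ is zero and that factor is omitted.
\end{rmk}

\subsection{Exhaustion}\label{subsec:exhaustion}

The distributions listed in Theorem \ref{thm:stable} are stable. For $\mu^-_\lam$
this follows from its description by induction in Remark \ref{rmk:veryeven}. They
are linearly independent, because every packet contains an orbit in $\Fg(\BR)$
(Subsection \ref{subsec:packets}). It remains to bound $\dim\CN^\st(\Fg)$.

Let $\Theta\in\CN(\Fg)$. On each chamber $\Gamma$ of a Cartan subalgebra, the
product of $\wh\Theta$ with the positive roots is a polynomial $p_\Gamma$. Stability
means that
\[
p_{w\Gamma}(wY)=\mathrm{sgn}(w)\,p_\Gamma(Y)
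\]
for all $w$ in the complex Weyl group that preserve the real Cartan subalgebra. The
real orbits in a given complex orbit contribute polynomials in its Springer
representation \cite{HK84,Ro90}. These representations are inequivalent for
different complex orbits. Hence $\CN^\st(\Fg)$ is the direct sum of its subspaces
attached to the complex orbits, and we can apply the following result.

\begin{thm}[Kottwitz \cite{Ko00a,Ko00b}]
Let $G$ be a quasi-split real classical group, and let $\mathbf O$ be a nilpotent
$G(\BC)$-orbit with real points. The space of stable combinations of the measures
on the orbits in $\mathbf O(\BR)$ is zero if $\mathbf O$ is not special. If
$\mathbf O$ is special, its dimension is the order of the finite group that Lusztig
attaches to the family of $\mathbf O$.
\end{thm}

That group is trivial in case (A) and for very even orbits. Otherwise, let $n$ be
the number of good blocks $k$ at which $\lam$ drops. The order is then $2^n$ in
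case (C), and $2^{n-1}$ in cases (B) and (D) \cite[Ch.~4, \S13.1]{Lu84}.

This is the number of packets. Indeed, at a drop that ends a bad block, $x_{\le k}$
is zero or equals its value at an earlier drop. At the $n$ other drops in $I$, the
values $x_{\le k}$ are independent, except that the last one is prescribed in cases
(B) and (D). Theorem \ref{thm:stable} follows.

\section{The span of the transfers}\label{sec:image}

In this section we deduce Theorem \ref{thm:image} from the transfer formula by
Fourier inversion. Two orbits of type $\lam$ have the same $d_k$ at all drops if and
only if their signatures $\sig_n$ are congruent modulo $4$.

In case (A), distribute the columns of $\lam$ between $\lam'$ and $\lam''$ in all
ways. By Theorem \ref{thm:transfer}(1), the resulting coefficient functions are, up
to sign, all products of the functions $(-1)^{d_c}$. This proves the theorem in
case (A).

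In the other cases, the transfers lie in the stated space by Lemma \ref{lem:Psi}
and Remark \ref{rmk:veryeven}. Each $\mu^-_\lam$ is a transfer from $H=G$. So fix
an orbit $\CO(\lam,z^\circ)\subset\Fg(\BR)$. We must obtain the sum of the measures
of all orbits of type $\lam$ whose signatures are congruent to those of
$\CO(\lam,z^\circ)$ modulo $8$. We take $\ell$ so large that the last block of
$\lam$ is zero.

\subsection{Splitting a partition}\label{subsec:splitting}

Let $J$ be the set of $k\in I$ such that the rows $k,k+1$ form a bad pair of $\lam$.
Call a block \textbf{plain} if it is a bad pair or consists of two equal good rows,
and \textbf{mixed} otherwise.

\begin{lem}\label{lem:splitting}
Let $T$ be a set of positive good parts of $\lam$. There are special partitions
$\lam'$ and $\lam''$ with $\lam=\lam'+\lam''+\xi$, whose associated set is $J$, and
which have the following properties.
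\begin{enumerate}
\item The mixed blocks are doubly good. A plain good block is good for $\lam''$
only if its size is in $T$, and for $\lam'$ only otherwise. A plain bad block is
bad for both.
\item For $k\in I\smallsetminus J$, the rows $k,k+1$ are equal and good in $\lam''$
exactly when $\lam_k=\lam_{k+1}\in T$. They are equal and good in $\lam'$ exactly
when $\lam_k=\lam_{k+1}$ is good and not in $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Assign the blocks to the two partitions as in (1): a mixed block to both, a plain
good block to $\lam''$ or $\lam'$ according as its size is in $T$ or not, and a
plain bad block to neither. For $k\in I$ with $k<\ell$, let $c'_k$ and $c''_k$ be
the numbers of blocks among $k,k+2$ that are assigned to $\lam'$ and to $\lam''$.
For $k\notin I$, put $c'_k=c''_k=0$. Let $n_k$ be the number of good rows of $\lam$
among $k,k+1$. If $\lam$ drops at $k$, then $\lam_k-\lam_{k+1}-n_k$ is even and
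non-negative. Put $\lam'_\ell=\lam''_\ell=0$, and for $k<\ell$ put
\[
(\lam'_k-\lam'_{k+1},\ \lam''_k-\lam''_{k+1})=
\begin{cases}
(c'_k+\lam_k-\lam_{k+1}-n_k,\ c''_k)&\text{if $\lam$ drops at $k$},\\
(0,0)&\text{if }k\in J,\\
(c'_k,0)&\text{if }\lam_k=\lam_{k+1}\in T,\\
(0,c''_k)&\text{otherwise}.
\end{cases}
\]
Each entry $0$ here replaces a number $c'_k$ or $c''_k$ equal to $0$ or $2$. So the
differences have the parities of $c'_k$ and $c''_k$. Hence $\lam'$ and $\lam''$ are
special, and their good blocks are those assigned to them. Property (2) and the
assertion about $J$ can be read from the list.

For $k\in I\smallsetminus J$, each of the rows $k,k+1$ is good in $\lam$ unless its
block is a bad pair. Thus $c'_k+c''_k=m_k+n_k$. By \eqref{eq:drops}, the partitions
$\lam'+\lam''+\xi$ and $\lam$ then have the same difference at $k$. This is also
true for $k\in J$. If $k\notin I$, then $\xi_k-\xi_{k+1}$ equals $n_k$ in a mixed
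block and $0$ in a plain block, and the differences agree again. Both partitions
end in zero, so they are equal.
\end{proof}

\subsection{Fourier inversion}\label{subsec:inversion}

Fix $T$ and the partitions of Lemma \ref{lem:splitting}. Consider the vectors
$y^\circ\in\BF_2^I$ that equal $\delta(z^\circ)$ on the plain blocks with size in
$T$, vanish on the other plain blocks, and in case (B) have sum zero. Their entries
on the mixed blocks $k\in I^\circ$ are arbitrary. Put
$x^\circ=\delta(z^\circ)+y^\circ$. Choose $V'$ and $V''$ so that $x^\circ\in\CX'$
and $y^\circ\in\CX''$. Let $\Psi_{T,y^\circ}$ be the function \eqref{eq:Psi} for the
characteristic functions of the packets of $x^\circ$ and $y^\circ$. By Theorem
\ref{thm:transfer}, $\mu(\lam,\Psi_{T,y^\circ})$ is a transfer.

Let $z$ be admissible, and put $w_k=d_k(z)+d_k(z^\circ)$. A vector $y$ lies in the
packet of $y^\circ$ if and only if $y_{\le k}=y^\circ_{\le k}$ for all $k\in I$
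except those where the rows $k,k+1$ are equal and good in $\lam''$. The same holds
for $x$ and $\lam'$. Put $v_k=y_{\le k}+y^\circ_{\le k}$. The condition
$x+y=\delta(z)$ says that $x_{\le k}+x^\circ_{\le k}=v_k+w_k$. By Lemma
\ref{lem:splitting}(2), the sum \eqref{eq:Psi} has no nonzero term unless
\begin{equation}\label{eq:evendrops}
w_k=0\qquad\text{for all $k\in I$ at which $\lam$ drops.}
\end{equation}

Assume \eqref{eq:evendrops}. Since $z$ and $z^\circ$ vanish on bad rows, we also
have $w_k=0$ whenever block $k$ is a bad pair. The nonzero terms are then as
follows: $v_k$ is arbitrary for $k\in J$, $v_k=w_k$ if $\lam_k=\lam_{k+1}\in T$, and
$v_k=0$ otherwise. Summation by parts gives
\[
\sum_{k\in I}d_{k-1}(z)(y_k+y^\circ_k)=\sum_{k\in I,\ k<\ell}v_k(z_k+z_{k+1}),
\]
and the terms with $k\in J$ vanish. Therefore
\[
\Psi_{T,y^\circ}(z)=2^{|J|}\prod_{k\in I}(-1)^{d_{k-1}(z)y^\circ_k}
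\prod_{\substack{k\in I\\ \lam_k=\lam_{k+1}\in T}}(-1)^{w_k(z_k+z_{k+1})}.
\]

Multiply by the constant $2^{-|J|}\prod_k(-1)^{d_{k-1}(z^\circ)y^\circ_k}$ and
average over $y^\circ$. Call the result $\Phi_T(z)$. It vanishes unless
\eqref{eq:evendrops} holds and $w_{k-1}=0$ for every mixed block $k\in I^\circ$.
These conditions together say that $w$ vanishes at all drops of $\lam$. Indeed, a
drop outside $I$ lies inside a mixed block. Conversely, a mixed block
$k\in I^\circ$ without such a drop consists of bad rows, along which $w$ is
constant. So $\Phi_T$ is supported on the orbits whose signatures are congruent to
those of $\CO(\lam,z^\circ)$ modulo $4$. On these orbits,
$\Phi_T=\prod_{n\in T}(-1)^{\theta_n}$, where
\[
\theta_n(z)=\sum_{\substack{k\in I\\ \lam_k=\lam_{k+1}=n}}w_k(z_k+z_{k+1})
+\sum_{\substack{k\notin I\\ \lam_k=\lam_{k+1}=n}}w_k(z^\circ_k+z^\circ_{k+1}).
\]

Let $i+1,\dots,j$ be the rows of size $n$, so that $w_i=w_j=0$. The expression
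\[
q_n(z)=\sum_{k=i+1}^jd_{k-1}(z)d_k(z)
\]
is bilinear in the $d_k$ of even index and the $d_k$ of odd index. Changing one set
of variables at a time, we find $\theta_n(z)=q_n(z)+q_n(z^\circ)$. Now $s_i$ and
$s_j$ have the same residues modulo $4$ for $z$ as for $z^\circ$, and
$\sig_n=s_j-s_i$. So \eqref{eq:hasse} gives
\[
\theta_n(z)\equiv\frac{\sig_n(\CO(\lam,z))-\sig_n(\CO(\lam,z^\circ))}{4}\pmod2.
\]
The average of $\Phi_T$ over all $T$ is therefore the characteristic function of
the orbits whose signatures are congruent to those of $\CO(\lam,z^\circ)$ modulo
$8$. This proves Theorem \ref{thm:image}.

\end{document}
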